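\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Cont}{\mathcal{C}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\Xbf}{\mathbf{X}}
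\newcommand{\Ybf}{\mathbf{Y}}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\pq}{{p\to q}}

\title{Optimal Symbol Classes and Schatten Class Bounds for\\ Magnetic Pseudodifferential Super Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The magnetic super Weyl calculus of Lee and Lein turns a function $F$ of two phase space points into a map $\Op^A(F)$ acting on operators. Its composition theorems are known for symbols of type $(\rho,0)$. We prove them for general weights and all $0\le\delta\le\rho\le1$, $\delta<1$, and show that this range is optimal.

We then characterize the symbol classes that act boundedly between the Schatten classes $\LL^p$ and $\LL^q$. The key is a Calderón--Vaillancourt theorem \emph{with a converse}, valid for all $1\le p,q\le\infty$: up to finitely many derivatives, the norm of $\Op^A(F)$ is the Schur multiplier norm of the samples of $F$. It gives an explicit necessary and sufficient condition on the weight for trace class and for bounded operators. It also answers the question of Lee and Lein on $\LL^p$-boundedness. For $p\neq2$ not even order $-\infty$ suffices in general. For symbols that are periodic, or decay in the distance between the two positions, the critical total order is $-d(1-\rho+\delta)\,|1/2-1/p|$, and we decide all endpoints in the orders.
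\end{abstract}

\tableofcontents

\section{Introduction}

Two facts make a pseudodifferential calculus useful in analysis: symbols can be multiplied, and their size controls the norm of the operator. For operators on functions both are classical. The theorem of Calderón and Vaillancourt \cite{CV} covers $L^2$, and Fefferman \cite{Fe} found the order needed on $L^p$. This paper gives sharp versions of both facts for operators that act on other operators.

\subsection{The basic ideas of the super calculus}

Let $\op^A$ be the magnetic Weyl quantization \cite{MP,IMP} on phase space $\Xi=\R^d\times\R^d$ for the field $B=\dd A$. Lee and Lein \cite{LL22} extended the rule
\begin{align}\label{eq:tensor}
\Op^A(f_L\otimes f_R)\,T=\op^A(f_L)\,T\,\op^A(f_R)
\end{align}
to general functions $F(X_L,X_R)$ on $\Xi^2$. The resulting \emph{super operators} include generators of Liouville and Lindblad type. They come with a semi-super product and a super product,
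\begin{align*}
\op^A(F\bullet^Bg)=\Op^A(F)\,\op^A(g),\qquad \Op^A(F\sharp^BG)=\Op^A(F)\,\Op^A(G).
\end{align*}
The main results of \cite[Section~6]{LL22} say that both products respect the Hörmander classes $S^m_{\rho,\delta}(\Xi^2)$ and $S^{m_L,m_R}_{\rho,\delta}(\Xi^2)$ when $\delta=0$.

\subsection{Motivation and main results}

Quantum states are trace class operators, so one needs to know how $\Op^A(F)$ acts on the Schatten classes $\LL^p$, above all for $p=1$. The problem of $\LL^p\to\LL^q$ bounds is raised in \cite[Section~1.6]{LL22}. The sequel \cite{LL25} solves it for $p=q=2$ and leaves $p\neq2$ open. We prove three kinds of results.

\begin{enumerate}[(1)]
\item \emph{Composition.} Both composition theorems hold for $0\le\delta\le\rho\le1$, $\delta<1$, and general weights (Theorem~\ref{thm:products}). This range cannot be enlarged (Proposition~\ref{prop:range}).
\item \emph{A two-sided Calderón--Vaillancourt theorem.} For all $1\le p,q\le\infty$ the norm of $\Op^A(F):\LL^p\to\LL^q$ and the Schur multiplier norm of the sampled matrices $(F(X_j,Y_k))_{jk}$ control each other, with a fixed loss of derivatives (Theorem~\ref{thm:CV}).
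\item \emph{Explicit criteria.} We characterize the weights whose symbols act boundedly on $\LL^1$, or on $\LL^\infty$ (Theorem~\ref{thm:weights}). The full Hörmander classes map $\LL^p$ to $\LL^q$ exactly when $p\le2\le q$ and the orders are non-positive (Theorem~\ref{thm:full}).

For $p\ne2$, suppose in addition that the symbols are periodic in each position variable, or decay like $\jb{x_L-x_R}^{-s}$ with $s>d\,|1/2-1/p|$. Put $\kappa=d(1-\rho+\delta)\,|1/2-1/p|$. Then all such symbols in $S^{m_L,m_R}_{\rho,\delta}(\Xi^2)$ act boundedly on $\LL^p$ if and only if
\begin{align}\label{eq:region}
m_L,m_R\le0,\qquad m_L+m_R\le-\kappa,\qquad (m_L,m_R)\notin\{(0,-\kappa),(-\kappa,0)\}.
\end{align}
This includes $p=1$ and $p=\infty$ (Theorem~\ref{thm:orders}).
\end{enumerate}

\subsection{The state-of-the-art}

The closest works are \cite{LL25} and \cite{CT}. In the first, Lee and Lein prove $\LL^2$-boundedness for order $0$ and type $(\rho,0)$. In the second, Cornean and Thorn build on \cite{Th} and extend both products to classes of type $(0,0)$ with arbitrary tempered weights. They also obtain boundedness, compactness and Schatten class results, a Beals criterion, and conditions for complete positivity. Their classes are our $S_{0,0}(M)$, for which Theorem~\ref{thm:weights}~(3) gives a necessary and sufficient condition for every pair $(p,q)$. We know of no earlier characterization or sharp order for boundedness on $\LL^p$, $p\ne2$, and of no super calculus with $\delta>0$.

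For ordinary magnetic operators, composition with $\delta<\rho$ and $L^2$-boundedness are due to Iftimie, M\u{a}ntoiu and Purice \cite{IMP}; bounds on $L^p(\R^d)$ are the subject of \cite{NPT}. For the class $S^m_{\rho,\delta}(\Xi^2)$ the results of \cite{IMP} carry over to $\sharp^B$ and to $\LL^2$ by doubling the dimension, as in the proof of Theorem~\ref{thm:full}. That device does not reach the other Schatten norms.

Several of our tools are borrowed. Wave packet methods go back to \cite{CF,Gr}. Their magnetic form is due to Cornean, Helffer and Purice \cite{CHP} and underlies \cite{LL25,CT}. Separating variables by local Fourier series is an idea of Coifman and Meyer \cite{CM}. From the theory of Schur multipliers we take averaging over signs, testing on Fourier matrices and factorization, for which see \cite{Be,Pi10}. We also use a theorem of Varopoulos and Pisier \cite{Va,Pi95,DD} and, for one endpoint, the multiplier theorem of \cite{CGPT}.

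\subsection{Future developments}

We only treat the canonical trace, and the trace per unit volume remains to be studied. The decay rate $s=d\,|1/2-1/p|$ is not covered by Theorem~\ref{thm:orders}, and for $S^m_{\rho,\delta}(\Xi^2)$ we compute the critical order only when $\delta=0$. For general weights and exponents our criterion is stated in terms of Schur multiplier norms, for which no closed formula is available.

\subsection{Outline}

Section~\ref{sec:calc} recalls the calculus and introduces the symbol classes. Section~\ref{sec:formal} explains informally why Schur multipliers appear. The three kinds of results are proved in Sections~\ref{sec:products}, \ref{sec:CV} and \ref{sec:classes}. The oscillatory integral estimate is in the appendix.

\section{Magnetic super Weyl calculus}\label{sec:calc}

We write $X=(x,\xi)$, $Y=(y,\eta)$ for points of $\Xi$ and $\Xbf=(X_L,X_R)$ for points of $\Xi^2$. Further, $\jb{\xi}=(1+|\xi|^2)^{1/2}$, and $(f,g)$ is the bilinear duality bracket. The space $\Cont^\infty_{\mathrm{pol}}$ consists of smooth functions each of whose derivatives is polynomially bounded. The two small parameters of \cite{LL22} are set to $1$. Except in Section~\ref{sec:range}, the following is always in force.

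\begin{assumption}[Field and type]\label{ass}
The components of $A$ lie in $\Cont^\infty_{\mathrm{pol}}(\R^d)$, and the functions $B_{jk}=\partial_jA_k-\partial_kA_j$ are bounded with all their derivatives. Moreover, $0\le\delta\le\rho\le1$ and $\delta<1$.
\end{assumption}

\subsection{Quantization}

The facts in this and the next subsection are from \cite{MP} and \cite[Sections~4--5 and Appendix~B]{LL22}. Let $\Gamma^A[x,y]$ be the integral of $A$ over the segment from $x$ to $y$. The operator $\op^A(f)$ has the kernel
\begin{align}\label{eq:kernel}
\frac{\e^{-\ii\Gamma^A[x,y]}}{(2\pi)^d}\int\dd\xi\;\e^{\ii(x-y)\cdot\xi}f\bigl(\tfrac{x+y}2,\xi\bigr).
\end{align}
The passage from symbol to kernel is an isomorphism of $\Sch$ and of $\Sch'$. Operators with Schwartz kernel are called \emph{smoothing}. For them
\begin{align}\label{eq:trace}
(f,g)=(2\pi)^d\,\mathrm{Tr}\bigl(\op^A(f)\,\op^A(g)\bigr).
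\end{align}
By Stokes' theorem the flux $\Gamma^B(x,y,z):=\Gamma^A[x,y]+\Gamma^A[y,z]+\Gamma^A[z,x]$ equals
\[
\sum_{j,k}(y-x)_j(z-x)_k\int_{s,t\ge0,\ s+t\le1}\dd s\,\dd t\;B_{jk}\bigl(x+s(y-x)+t(z-x)\bigr).
\]
Hence all its derivatives satisfy
\begin{align}\label{eq:flux}
|\partial^\alpha\Gamma^B(x,y,z)|\le C_\alpha\jb{x-y}\jb{x-z}.
\end{align}

For $F\in\Sch'(\Xi^2)$ the super operator $\Op^A(F)$ maps smoothing operators $T$ to operators $\Sch\to\Sch'$. It is determined by \eqref{eq:tensor} and by the weak continuity in $F$ of $\langle u,(\Op^A(F)T)v\rangle$ for $u,v\in\Sch(\R^d)$. Let $\LL^p$ be the Schatten class over $L^2(\R^d)$, where $\LL^\infty$ means all bounded operators, and put
\[
\|\Op^A(F)\|_\pq:=\sup\bigl\{\|\Op^A(F)\,T\|_q \;\big|\; T\text{ smoothing},\ \|T\|_p\le1\bigr\}.
\]
If this is finite, $\Op^A(F)$ extends to a bounded map $\LL^p\to\LL^q$, by density for $p<\infty$ and by duality for $p=\infty$. We call a set of symbols \emph{$(p,q)$-bounded} if the norm is finite for each of its elements.

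\subsection{The two products}

Consider the closed polygon with successive vertices $x-\frac12(y_1+\dots+y_k)+y_1+\dots+y_l$, $l=0,\dots,k$. Let $\omega(x;y_1,\dots,y_k)$ be the exponential of $-\ii$ times the circulation of $A$ around it. Cutting the polygon into triangles and using \eqref{eq:flux} gives
\begin{align}\label{eq:omega}
|\partial_x^a\partial_y^b\omega|\le C_{ab}\jb{y}^{2|a|+2|b|}.
\end{align}
For Schwartz symbols the products are the iterated integrals
\begin{align}
F\bullet^Bg(X)&=\frac1{(2\pi)^{3d}}\int_{\R^{3d}}\dd y\int_{\R^{3d}}\dd\eta\;\e^{\ii y\cdot\eta}\,\omega(x;y_1,y_2,y_3)\,g\bigl(x+\tfrac{y_1-y_3}2,\xi-\eta_2\bigr)\notag\\
&\qquad\cdot F\bigl(x-\tfrac{y_2+y_3}2,\xi-\eta_1,x+\tfrac{y_1+y_2}2,\xi-\eta_3\bigr),\label{eq:semi}\\
F\sharp^BG(\Xbf)&=\frac1{(2\pi)^{4d}}\int_{\R^{4d}}\dd y\int_{\R^{4d}}\dd\eta\;\e^{\ii y\cdot\eta}\,\omega(x_L;y_1,y_2)\,\omega(x_R;y_3,y_4)\notag\\
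&\qquad\cdot F\bigl(x_L-\tfrac{y_2}2,\xi_L-\eta_1,x_R+\tfrac{y_3}2,\xi_R-\eta_4\bigr)\notag\\
&\qquad\cdot G\bigl(x_L+\tfrac{y_1}2,\xi_L-\eta_2,x_R-\tfrac{y_4}2,\xi_R-\eta_3\bigr).\label{eq:super}
\end{align}
With $F^{\mathrm t}(X_L,X_R)=F(X_R,X_L)$, they are extended by the identities
\begin{align}\label{eq:duality}
(F\bullet^Bg,h)=(g,F^{\mathrm t}\bullet^Bh),\qquad (F\sharp^BG,H)=(F,G\sharp^BH)=(G,H\sharp^BF).
\end{align}
A distribution $F$ lies in the semi-super Moyal space $\mathfrak m^B$ if $h\mapsto F^{\mathrm t}\bullet^Bh$ is continuous on $\Sch(\Xi)$. It lies in the super Moyal algebra $\mathcal M^B$ if $\sharp^B$-multiplication by $F$ from either side preserves $\Sch(\Xi^2)$. Then \eqref{eq:duality} defines $\bullet^B$ on $\mathfrak m^B\times\Sch'$ and $\sharp^B$ on $\mathcal M^B\times\mathcal M^B$.

\subsection{Symbol classes}

We use two choices of scales. The \emph{split} scales are $\Lambda_L=\jb{\xi_L}$, $\Lambda_R=\jb{\xi_R}$, and the \emph{joint} scales are $\Lambda_L=\Lambda_R=\jb{(\xi_L,\xi_R)}$. For $\alpha=(a_L,b_L,a_R,b_R)\in\N_0^{4d}$ let $\partial^\alpha=\partial_{x_L}^{a_L}\partial_{\xi_L}^{b_L}\partial_{x_R}^{a_R}\partial_{\xi_R}^{b_R}$.

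\begin{definition}[Weights and symbols]
Put $|\Ybf|_\Xbf:=\sum_{J=L,R}\bigl(\Lambda_J(\Xbf)^{\delta}|y_J|+\Lambda_J(\Xbf)^{-\delta}|\eta_J|\bigr)$. A weight is a measurable function $M>0$ on $\Xi^2$ such that, for some $C$ and $N$,
\[
\bigl(M(\Xbf+\Ybf)/M(\Xbf)\bigr)^{\pm1}\le C\,(1+|\Ybf|_\Xbf)^N.
\]
The Fréchet space $S_{\rho,\delta}(M)$ consists of the smooth functions with
\begin{align}\label{eq:symbol}
|\partial^\alpha F|\le C_\alpha\,M\,\Lambda_L^{\delta|a_L|-\rho|b_L|}\,\Lambda_R^{\delta|a_R|-\rho|b_R|}\qquad\text{for all }\alpha.
\end{align}
Weights and symbols on $\Xi$ are defined in the same way with the single scale $\jb{\xi}$.
\end{definition}

Let $\nu:=1/(1-\delta)$. For $a,b\ge1$ we have
\begin{align}\label{eq:elem}
|a-b|\le a^\delta t\quad\Longrightarrow\quad b/a\le1+t\quad\text{and}\quad a/b\le(2+2t)^\nu.
\end{align}
Indeed, either $a^\delta t\le a/2$ and then $a/b\le2$, or else $a\le(2t)^\nu$. It follows that products of real powers of $\Lambda_L$, $\Lambda_R$, $\jb{\Xbf}$ and $\jb{x_L-x_R}$ are weights.

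Split scales and $M=\jb{\xi_L}^{m_L}\jb{\xi_R}^{m_R}$ give $S^{m_L,m_R}_{\rho,\delta}(\Xi^2)$. Joint scales and $M=\jb{(\xi_L,\xi_R)}^m$ give $S^m_{\rho,\delta}(\Xi^2)$.

\section{Formal derivation of the boundedness criterion}\label{sec:formal}

This section is motivation only, and no proof depends on it. If $\varphi_X$ is a wave packet concentrated at $X$, then $\op^A(f)\varphi_X\approx f(X)\varphi_X$. In view of \eqref{eq:tensor} we expect
\[
\Op^A(F)\,|\varphi_X\rangle\langle\varphi_Y|\approx F(X,Y)\,|\varphi_X\rangle\langle\varphi_Y|.
\]
So in a basis of wave packets, $\Op^A(F)$ should multiply matrices \emph{entry by entry} with the values of $F$. Bounded values suffice for the Hilbert--Schmidt norm. On $\LL^p$, however, an $n\times n$ array of unimodular numbers can have multiplier norm $n^{|1/2-1/p|}$.

At momenta of size $\lambda$, a symbol of type $(\rho,\delta)$ can take unrelated values on boxes with sides $\lambda^{-\delta}$ in position and $\lambda^\rho$ in momentum. There are about $n=\lambda^{d(1-\rho+\delta)}$ such boxes per unit volume, which explains the number $\kappa$ in \eqref{eq:region}. In infinite volume $n$ is infinite already at bounded momenta. This is why a condition in the position variables is needed.

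\section{The products for symbols of type $(\rho,\delta)$}\label{sec:products}

\subsection{The composition theorem}

\begin{theorem}[Composition]\label{thm:products}
Fix either the split or the joint scales, and let $M$ be a weight on $\Xi^2$.
\begin{enumerate}[(1)]
\item $S_{\rho,\delta}(M)\subset\mathfrak m^B\cap\mathcal M^B$.
\item Let $M'$ be a weight on $\Xi$ and $M_\Delta(X):=M(X,X)$. Then
$\bullet^B:S_{\rho,\delta}(M)\times S_{\rho,\delta}(M')\to S_{\rho,\delta}(M_\Delta M')$ is continuous.
\item Let $M'$ be a weight on $\Xi^2$. Then
$\sharp^B:S_{\rho,\delta}(M)\times S_{\rho,\delta}(M')\to S_{\rho,\delta}(MM')$ is continuous.
\end{enumerate}
\end{theorem}

For $\delta=0$ and power weights these are the composition theorems of \cite{LL22}.

\begin{proof}
We start with Schwartz symbols and differentiate \eqref{eq:semi} or \eqref{eq:super}. A derivative that falls on a symbol multiplies its weight by the power $\delta$ or $-\rho$ of the relevant scale, and the result is again a weight. Only position derivatives fall on the magnetic factor, and by \eqref{eq:omega} the result satisfies the hypothesis of Lemma~\ref{lem:osc}. That lemma therefore bounds each seminorm of the product by seminorms of the factors, as required in (2) and (3).

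For general symbols let $P(F,G)$ be the extension of \eqref{eq:super} given by Lemma~\ref{lem:osc}. Choose $\chi\in\Cont_{\mathrm c}^\infty$ equal to $1$ near $0$, and put $F_n=\chi(\cdot/n)F$, $G_n=\chi(\cdot/n)G$. These sequences are bounded in their classes and converge in $\Cont^\infty$. Hence $F_n\sharp^BG_n$ is bounded in $S_{\rho,\delta}(MM')$ and tends to $P(F,G)$ pointwise. Thus $P(F,G)$ obeys the same seminorm estimates.

It remains to identify $P$ with the product defined by duality. Weights and their inverses are polynomially bounded, and $\Sch=\bigcap_NS_{\rho,\delta}(\jb{\Xbf}^{-N})$. So for $H\in\Sch$ the sequence $F_n\sharp^BH$ is bounded in $\Sch$, and therefore converges there to $P(F,H)$. By \eqref{eq:duality} it also tends to $F\sharp^BH$ in $\Sch'$. The same holds with the factors exchanged, whence $F\in\mathcal M^B$. Finally,
\[
(F,G\sharp^BH)=\lim_n(F,G_n\sharp^BH)=\lim_n\bigl(P(F,G_n),H\bigr)=\bigl(P(F,G),H\bigr),
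\]
which proves (3).

Applied to \eqref{eq:semi} and $F^{\mathrm t}$, the same argument shows that $F^{\mathrm t}\bullet^Bh\in\Sch$ depends continuously on $h\in\Sch$. Thus $F\in\mathfrak m^B$. Letting $n\to\infty$ in $(F\bullet^Bg_n,h)=(g_n,F^{\mathrm t}\bullet^Bh)$ proves (2).
\end{proof}

\subsection{Optimality of the hypotheses}\label{sec:range}

Write $\star^B$ for the ordinary magnetic Weyl product. By \eqref{eq:tensor},
\begin{align}\label{eq:reduce}
(f\otimes1)\bullet^Bg=f\star^Bg,\qquad (f\otimes1)\sharp^B(g\otimes1)=(f\star^Bg)\otimes1.
\end{align}
So the super calculus inherits the classical obstructions of Weyl calculus. We include the short argument.

\begin{proposition}\label{prop:range}
Let $B=0$ and $\rho,\delta\in[0,1]$, with $\rho<\delta$ or $\rho=\delta=1$. Then the continuity statements in Theorem~\ref{thm:products}~(2) and (3) fail for the split scales and $M=M'=1$.
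\end{proposition}

\begin{proof}
By \eqref{eq:reduce} it suffices to find bounded families in $S^0_{\rho,\delta}(\Xi)$ with unbounded Weyl products. If $f=f(\xi)$ and $g=\e^{2\ii\eta\cdot x}h(\xi)$, then $f\star^0g=\e^{2\ii\eta\cdot x}f(\xi+\eta)h(\xi)$. Let $\theta\in\Cont^\infty_{\mathrm c}(\{|\xi|<1/2\})$ with $\theta(0)=1$, let $e_1$ be the first unit vector, and let $\lambda\to\infty$.

Suppose $\rho<\delta$ and put $K=\lfloor\lambda^{\delta-\rho}\rfloor$. The Rudin--Shapiro signs $\epsilon_k$ satisfy $|\sum_{k=1}^K\epsilon_k\e^{\ii kt}|\le C\sqrt K$ for all $t$ \cite{Ru}. By Bernstein's inequality,
\[
f=\sum_{k=1}^K\epsilon_k\,\theta\bigl(\lambda^{-\rho}(\xi-\lambda e_1)-ke_1\bigr),\qquad g=\frac{\theta(\xi/\lambda-e_1)}{\sqrt K}\sum_{k=1}^K\epsilon_k\,\e^{2\ii k\lambda^\rho x_1}
\]
stay bounded in $S^0_{\rho,\delta}$. But $f\star^0g(0,\lambda e_1)=\sqrt K$.

For $\rho=\delta=1$ take $f=\theta$ and $g=\e^{-2\ii\lambda x_1}\theta(\xi/\lambda-e_1)$. Then $|f\star^0g|$ equals $1$ at $\xi=\lambda e_1$ and $0$ at $\xi=(\lambda+1)e_1$. Hence the $\xi$-gradient of the product is not $O(1/\lambda)$ there.
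\end{proof}

\begin{remark}[The assumption on the field is necessary]
We have $\xi_j\star^B\xi_k-\xi_k\star^B\xi_j=\ii B_{jk}$. A function of $x$ alone lies in $S^2_{\rho,\delta}(\Xi)$ only if it is bounded with all its derivatives.
\end{remark}

\section{Rigorous comparison with Schur multipliers}\label{sec:CV}

\subsection{Sampling of super symbols}

For $X\in\Xi$ put $\sigma_X:=\jb{\xi}^\delta$ and
\[
\Phi_X(u,v):=(x+u/\sigma_X,\ \xi+\sigma_Xv),\qquad \ell(X,Y):=|\Phi_X^{-1}(Y)|,\qquad C_X(R):=\{Y\mid\ell(X,Y)<R\}.
\]
The charts $\Phi_X$ preserve volume. A family $(X_j)$ is \emph{separated} if the cells $C_{X_j}(1)$ are pairwise disjoint. By \eqref{eq:elem}, with $\ell=\ell(X,Y)$,
\begin{align}\label{eq:quasi}
(\sigma_X/\sigma_Y)^{\pm1}\le(2+2\ell)^\nu,\quad \ell(Y,X)\le(2+2\ell)^\nu\ell,\quad \ell(X,Z)\le\ell+(2+2\ell)^\nu\ell(Y,Z).
\end{align}

\begin{lemma}[Geometry of cells]\label{lem:cells}
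Let $\epsilon,R>0$ and suppose the cells $C_{X_j}(\epsilon)$ are pairwise disjoint.
\begin{enumerate}[(1)]
\item $\#\{j\mid\ell(X,X_j)\le t\}\le C_\epsilon\jb{t}^{2d\nu}$ for all $X$ and $t\ge0$.
\item If $X_j'\in C_{X_j}(R)$, then $(X'_j)$ splits into at most $n(\epsilon,R)$ separated families.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:quasi} the cells in question lie in $C_X(C_\epsilon\jb{t}^\nu)$. Compare volumes.

(2) If $C_{X_i'}(1)$ meets $C_{X_j'}(1)$, then \eqref{eq:quasi} bounds $\ell(X_j,X_i)$ in terms of $R$. By (1), each $j$ has a bounded number of such neighbors $i$. A greedy coloring gives the splitting.
\end{proof}

For finite matrices let $c\circ t=(c_{jk}t_{jk})$ and $\|c\|_\pq:=\sup_{t\neq0}\|c\circ t\|_q/\|t\|_p$. We use the following elementary properties freely.
\begin{itemize}
\item The norm dominates that of any submatrix, and is at most the sum of the norms of the blocks in any block decomposition.
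\item Replacing $c_{jk}$ by $a_jc_{jk}b_k$ costs at most a factor $\max|a_j|\max|b_k|$.
\item The norm increases with $p$, decreases with $q$, and is invariant under transposition.
\item $\|c\|_\pq=\|c\|_{q'\to p'}$ for the conjugate exponents, and $\|c\|_{2\to2}=\max|c_{jk}|$.
\end{itemize}

\begin{definition}[Sampling norm and normalized derivatives]
For a function $F$ on $\Xi^2$ let
\[
[F]_\pq:=\sup\bigl\|\bigl(F(X_j,Y_k)\bigr)_{jk}\bigr\|_\pq,
\]
where $(X_j)$ and $(Y_k)$ range over the finite separated families. For smooth $F$ let
\[
D^\alpha F:=\jb{\xi_L}^{\delta(|b_L|-|a_L|)}\jb{\xi_R}^{\delta(|b_R|-|a_R|)}\,\partial^\alpha F.
\]
\end{definition}

\begin{theorem}[Two-sided Calderón--Vaillancourt theorem]\label{thm:CV}
There are $N=N(d,\delta)$ and $C=C(d,\delta,B)$ such that for all $1\le p,q\le\infty$ and $F\in\Cont^\infty_{\mathrm{pol}}(\Xi^2)$,
\begin{align}
\|\Op^A(F)\|_\pq&\le C\max_{|\alpha|\le N}\,[D^\alpha F]_\pq,\label{eq:upper}\\
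[F]_\pq&\le C\max_{|\alpha|\le N}\|\Op^A(D^\alpha F)\|_\pq.\label{eq:lower}
\end{align}
\end{theorem}

The proof occupies the rest of this section. First we record the form in which the theorem will be used. Call a linear space $\mathcal E\subset\Cont^\infty_{\mathrm{pol}}(\Xi^2)$ \emph{invariant} if $D^\alpha\mathcal E\subset\mathcal E$ for all $\alpha$. Since $\delta\le\rho$, all split classes $S_{\rho,\delta}(M)$ are invariant. So are the joint classes when $\delta=0$.

\begin{corollary}\label{cor:class}
An invariant space $\mathcal E$ is $(p,q)$-bounded if and only if $[F]_\pq<\infty$ for all $F\in\mathcal E$. In particular, this property does not depend on the magnetic field. If it holds and $\mathcal E$ is a Fréchet space with continuous point evaluations, then $[\,\cdot\,]_\pq$ is a continuous seminorm on $\mathcal E$.
\end{corollary}

\begin{proof}
The equivalence follows from \eqref{eq:upper} and \eqref{eq:lower}. The sampling norm is a supremum of continuous seminorms, so the last claim is the Banach--Steinhaus theorem.
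\end{proof}

\subsection{Magnetic wave packets}

We use the Schwartz norms $|h|_N:=\max_{|a|\le N}\sup_z\jb{z}^N|\partial^ah(z)|$ and the unitaries
\[
(\pi_Xh)(z):=\e^{\ii\Gamma^A[x,z]}\,\e^{\ii\xi\cdot(z-x)}\,\sigma_X^{d/2}\,h\bigl(\sigma_X(z-x)\bigr),
\]
which preserve $\Sch(\R^d)$. Let $h_a$, $a\in\N_0^d$, be the Hermite functions.

\begin{lemma}\label{lem:packets}
There are integers $N_0$ and $N_1$, depending only on $d$ and $\delta$, with these properties.
\begin{enumerate}[(1)]
\item For every finite separated family and $h\in\Sch(\R^d)$ we have $\|\sum_jc_j\,\pi_{X_j}h\|_{L^2}\le C\,|h|_{N_0}\|c\|_{\ell^2}$.
\item There are $\epsilon_{ab}>0$ with $\sum_{a,b}\epsilon_{ab}|h_a|_{N_0}|h_b|_{N_0}<\infty$ such that for all $X\in\Xi$ and $f\in\Sch(\Xi)$,
\[
\op^A(f)=\sum_{a,b}\beta_{ab}\,|\pi_Xh_a\rangle\langle\pi_Xh_b|\qquad\text{with}\quad|\beta_{ab}|\le\epsilon_{ab}\,|f\circ\Phi_X|_{N_1}.
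\]
The kernels converge in $\Sch(\R^{2d})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We estimate the Gram matrix. Assume $\tau:=\sigma_Y/\sigma_X\le1$, and put $w=\sigma_Y(x-y)$ and $\zeta=(\eta-\xi)/\sigma_X$. The substitution $z=x+u/\sigma_X$ gives
\[
|\langle\pi_Xh,\pi_Yh\rangle|=\tau^{d/2}\Bigl|\int\dd u\;\e^{\ii\zeta\cdot u}\,\e^{\ii\Gamma^B(x,y,x+u/\sigma_X)}\,\overline{h(u)}\,h(w+\tau u)\Bigr|.
\]
Since $\sigma_X,\sigma_Y\ge1$, all $u$-derivatives of the flux are $O(\jb{w}\jb{u})$ by \eqref{eq:flux}. Also $\jb{w+\tau u}^{-k}\le C_k\jb{w}^{-k}\jb{u}^k$. Integration by parts thus bounds the right side by $C_n|h|_{N(n)}^2\jb{w}^{-n}\jb{\zeta}^{-n}$ for every $n$.

By \eqref{eq:elem}, $1/\tau\le(2+2|\zeta|)^\nu$. Both $\ell(X,Y)$ and $\ell(Y,X)$ are at most $(|w|+|\zeta|)/\tau$. Consequently, for all $X$, $Y$ and $n$,
\[
|\langle\pi_Xh,\pi_Yh\rangle|\le C'_n\,|h|^2_{N'(n)}\,\jb{\ell(X,Y)}^{-n}.
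\]
For $n>2d\nu$, Lemma~\ref{lem:cells}~(1) bounds the absolute row sums of the Hermitian Gram matrix by $C|h|^2_{N'(n)}$. Schur's test gives the claim.

(2) By \eqref{eq:kernel} the kernel of $\pi_X^*\op^A(f)\pi_X$ at $(u,u')$ is
\[
\frac{\e^{-\ii\Gamma^B(x,\,x+u/\sigma_X,\,x+u'/\sigma_X)}}{(2\pi)^d}\int\dd v\;\e^{\ii(u-u')\cdot v}\,(f\circ\Phi_X)\bigl(\tfrac{u+u'}2,v\bigr).
\]
The derivatives of this flux are $O(\jb{u}\jb{u'})$ uniformly in $X$. So each Schwartz norm of the kernel is bounded by one of $f\circ\Phi_X$, uniformly in $X$. Expand the kernel in the basis $h_a\otimes h_b$. The expansion converges in $\Sch$, and for each $n$ its coefficients are at most $C_n\jb{a}^{-n}\jb{b}^{-n}|f\circ\Phi_X|_{N(n)}$. As $|h_a|_{N_0}$ grows polynomially in $a$, a large $n$ gives the claim.
\end{proof}

\subsection{From matrices to super operators and back}

\begin{proposition}\label{prop:transfer}
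Let $(X_j)$ and $(Y_k)$ be finite separated families. Suppose $f_j,g_k\in\Sch(\Xi)$ satisfy $|f_j\circ\Phi_{X_j}|_{N_1}\le1$ and $|g_k\circ\Phi_{Y_k}|_{N_1}\le1$. Then, with $C=C(d,\delta,B)$:
\begin{enumerate}[(1)]
\item $\bigl\|\Op^A\bigl(\sum_{j,k}c_{jk}\,f_j\otimes g_k\bigr)\bigr\|_\pq\le C\,\|c\|_\pq$ for every matrix $c$.
\item For $F\in\Sch'(\Xi^2)$ the matrix $c_{jk}=(F,f_j\otimes g_k)$ satisfies $\|c\|_\pq\le C\,\|\Op^A(F)\|_\pq$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $\op^A(f_j)=|u_j\rangle\langle u_j'|$ and $\op^A(g_k)=|v_k'\rangle\langle v_k|$ with arbitrary Schwartz vectors. Let $U$ be the operator that sends the $j$th unit vector to $u_j$, and define $U'$, $V$, $V'$ likewise. We prove both estimates with the constant $(2\pi)^{2d}\|U\|\|U'\|\|V\|\|V'\|$.

For (1), equation \eqref{eq:tensor} shows that the super operator is
\[
T\mapsto U\bigl(c\circ(U'^*TV')\bigr)V^*,
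\]
and the estimate follows from the ideal property of the Schatten norms.

For (2), equations \eqref{eq:tensor} and \eqref{eq:trace} give
\[
c_{jk}=(2\pi)^{2d}\bigl\langle u_j',\ \Op^A(F)\bigl(|u_j\rangle\langle v_k|\bigr)\,v_k'\bigr\rangle,
\]
first for tensor products $F$ of Schwartz functions, and then for all $F$ by weak continuity. Consider the map on matrices $\Theta(t):=(2\pi)^{2d}\,U'^*\,\Op^A(F)(UtV^*)\,V'$. For the matrix unit $E_{jk}$, the $(j,k)$ entry of $\Theta(E_{jk})$ is $c_{jk}$. Averaging over independent diagonal sign matrices $\epsilon,\epsilon'$ therefore yields
\[
c\circ t=\mathbb E\bigl[\epsilon\,\Theta(\epsilon\,t\,\epsilon')\,\epsilon'\bigr].
\]
Hence $\|c\|_\pq$ is at most the norm of $\Theta$, which gives the estimate.

In general, expand each $\op^A(f_j)$ at $X_j$ and each $\op^A(g_k)$ at $Y_k$ by Lemma~\ref{lem:packets}~(2). For fixed Hermite indices we are in the rank one case, with $u_j=\beta^j_{ab}\pi_{X_j}h_a$ and $u_j'=\pi_{X_j}h_b$. Lemma~\ref{lem:packets}~(1) gives $\|U\|\|U'\|\le C\epsilon_{ab}|h_a|_{N_0}|h_b|_{N_0}$, and similarly for $V$ and $V'$. These bounds are summable over all four Hermite indices.
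\end{proof}

\subsection{Proof of the two-sided estimate}

We need two preparations. First, for $\alpha=(\alpha_L,\alpha_R)$ the chain rule gives
\begin{align}\label{eq:chain}
\partial_U^{\alpha_L}\partial_V^{\alpha_R}\bigl(F(\Phi_XU,\Phi_YV)\bigr)=e_{X,\alpha_L}(U)\,e_{Y,\alpha_R}(V)\,(D^\alpha F)(\Phi_XU,\Phi_YV),
\end{align}
where $U,V\in\R^{2d}$ and $e_{X,(a,b)}(U)=(\sigma_X/\sigma_{\Phi_XU})^{|b|-|a|}$. By \eqref{eq:quasi} and $\sigma_X\le\jb{\xi}$, these factors and their derivatives are bounded on compact sets of $U$, uniformly in $X$.

Second, there are finitely many $\vartheta_\beta\in\Cont^{N_1}_{\mathrm c}(\{|U|<1/2\})$ such that
\begin{align}\label{eq:repro}
\phi(0)=\sum_\beta\int\dd U\;\vartheta_\beta(U)\,\partial^\beta\phi(U)\qquad\text{for all }\phi\in\Cont^\infty(\R^{2d}).
\end{align}
Indeed, for $2k>N_1+2d$ the tempered fundamental solution $E$ of $(1-\Delta)^k$ is $\Cont^{N_1}$, and it is smooth away from $0$. If $\chi$ is a cutoff equal to $1$ near $0$, then $(1-\Delta)^k(\chi E)$ is the Dirac measure plus a test function.

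\begin{proof}[Proof of Theorem~\ref{thm:CV}]
\emph{The estimate \eqref{eq:upper}.} Choose a maximal separated family $(X_j)$ and write $\Phi_j=\Phi_{X_j}$. Every unit cell meets some $C_{X_j}(1)$. So by \eqref{eq:quasi} the cells $C_{X_j}(R_0)$ cover $\Xi$ for some $R_0$. Take $0\le\theta\in\Cont_{\mathrm c}^\infty(\R^{2d})$ equal to $1$ on the ball of radius $R_0$, and put
\[
\chi_j:=\theta\circ\Phi_j^{-1}\Big/\sum_i\theta\circ\Phi_i^{-1}.
\]
By Lemma~\ref{lem:cells}~(1) and \eqref{eq:quasi}, boundedly many $i$ contribute on the support of $\chi_j$, and for those $\sigma_{X_i}$ is comparable to $\sigma_{X_j}$. Hence the functions $\chi_j\circ\Phi_j$ form a bounded set in $\Cont^\infty_{\mathrm c}$.

Let $\tilde\theta\in\Cont^\infty_{\mathrm c}((-\pi P,\pi P)^{2d})$ equal $1$ on the support of $\theta$, with $P$ large. On the product of two such cubes expand
\[
\tilde\theta(U)\,\tilde\theta(V)\,F(\Phi_jU,\Phi_kV)=\sum_{n,n'\in\Z^{2d}}c_{jk}^{nn'}\,\e^{\ii(n\cdot U+n'\cdot V)/P}.
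\]
Restrict $j,k$ to a finite set $J$. Fix an even $N>2N_1+4d$ and put $K=\max_{|\alpha|\le N}[D^\alpha F]_\pq$. For fixed $U$ and $V$, the families $(\Phi_jU)$ and $(\Phi_kV)$ split into boundedly many separated ones by Lemma~\ref{lem:cells}~(2). So by \eqref{eq:chain}, each derivative of order at most $N$ of the left side is a matrix in $(j,k)$ with multiplier norm at most $CK$. Integrating by parts in the formula for the Fourier coefficients gives
\[
\|c^{nn'}\|_\pq\le CK\,\jb{(n,n')}^{-N}.
\]
The functions $f_{j,n}:=\chi_j\exp(\ii n\cdot\Phi_j^{-1}/P)$ satisfy $|f_{j,n}\circ\Phi_j|_{N_1}\le C\jb{n}^{N_1}$, and
\[
F_J:=\sum_{j,k\in J}(\chi_j\otimes\chi_k)F=\sum_{n,n'}\ \sum_{j,k\in J}c^{nn'}_{jk}\,f_{j,n}\otimes f_{k,n'}.
\]
Proposition~\ref{prop:transfer}~(1) yields $\|\Op^A(F_J)\|_\pq\le CK\sum_{n,n'}\jb{(n,n')}^{2N_1-N}\le C'K$, uniformly in $J$.

As $J$ exhausts the index set, $F_J\to F$ in $\Sch'$. For smoothing $T$, the matrix elements of $\Op^A(F_J)T$ between Schwartz vectors thus converge to those of $\Op^A(F)T$. Schatten norms are lower semicontinuous under this convergence, and \eqref{eq:upper} follows.

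\emph{The estimate \eqref{eq:lower}.} Let $(X_j)$ and $(Y_k)$ be finite separated families. Apply \eqref{eq:repro} in both variables of $F(\Phi_{X_j}U,\Phi_{Y_k}V)$ and use \eqref{eq:chain}. Since the charts preserve volume, we get the finite sum
\[
F(X_j,Y_k)=\sum_\alpha\bigl(D^\alpha F,\ f_{j,\alpha}\otimes g_{k,\alpha}\bigr),
\]
where $f_{j,\alpha}\circ\Phi_{X_j}=\vartheta_{\alpha_L}e_{X_j,\alpha_L}$ and $g_{k,\alpha}\circ\Phi_{Y_k}=\vartheta_{\alpha_R}e_{Y_k,\alpha_R}$. These products have uniformly bounded norms $|\cdot|_{N_1}$, and this remains true when the $\vartheta_\beta$ are mollified. Apply Proposition~\ref{prop:transfer}~(2) to each $\alpha$ and remove the mollification. After enlarging $N$ if necessary, we obtain \eqref{eq:lower}.
\end{proof}

\section{Schatten class bounds for Hörmander symbols}\label{sec:classes}

In this section $S_{\rho,\delta}(M)$ refers to the split scales. For $p\le q$ define $r\in[2,\infty]$ and $\kappa\ge0$ by
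\begin{align}\label{eq:r}
\frac1r:=\max\Bigl\{0,\ \frac12-\frac1p,\ \frac1q-\frac12\Bigr\},\qquad\kappa:=\frac{d(1-\rho+\delta)}r.
\end{align}
For $p=q$ this is $1/r=|1/2-1/p|$. The boxes and the measure adapted to type $(\rho,\delta)$ are
\begin{gather*}
\Psi_X(u,v):=(x+\jb{\xi}^{-\delta}u,\ \xi+\jb{\xi}^\rho v),\qquad Q_X:=\Psi_X(\{|U|<1/2\}),\\
\dd\mu(X):=\jb{\xi}^{-d(\rho-\delta)}\,\dd X.
\end{gather*}
For $Y\in Q_X$ we have $\frac12\le\jb{\eta}/\jb{\xi}\le\frac32$. Hence $\mu(Q_X)$ is comparable to $1$.

\subsection{Upper and lower bounds for sampled symbols}

\begin{definition}[Row and column condition]
A function $M\ge0$ on $\Xi^2$ satisfies $(V_r)$ if $M\le M_1+M_2$ with measurable $M_1,M_2\ge0$ such that
\[
\sup_X\|M_1(X,\cdot)\|_{L^r(\mu)}<\infty\qquad\text{and}\qquad\sup_Y\|M_2(\cdot,Y)\|_{L^r(\mu)}<\infty.
\]
\end{definition}

Both halves of the next lemma are standard in spirit, cf.\ \cite{Be,Pi10}.

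\begin{lemma}\label{lem:schur}
Let $p\le q$.
\begin{enumerate}[(1)]
\item If $c_{jk}=\int\dd\mu\;a_jb_k$, then $\|c\|_\pq\le\max_j\|a_j\|_{L^r(\mu)}\max_k\|b_k\|_{L^{r'}(\mu)}$.
\item Given $b_1,\dots,b_n\ge0$, there is an $n\times n$ matrix with $|c_{jk}|=b_k$ and $\|c\|_\pq\ge\|b\|_{\ell^r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By monotonicity and duality we may assume $p=q\ge2$. For $p=2$ we have $r=\infty$, and the claim is Hölder's inequality. For $p=\infty$ we have $r=2$. View $a(Z)$ and $b(Z)$ as diagonal matrices and apply Cauchy--Schwarz to
\[
\langle\phi,(c\circ t)\psi\rangle=\int\dd\mu(Z)\,\langle a(Z)^*\phi,\ t\,b(Z)\psi\rangle.
\]
Complex interpolation of the trilinear map $(a,b,t)\mapsto c\circ t$ gives the remaining cases.

(2) The case $r=\infty$ is trivial. By duality we may assume $2<p\le q$. Put $c_{jk}=\e^{-2\pi\ii jk/n}b_k$ and $t_{jk}=n^{-1/2}\e^{2\pi\ii jk/n}z_k$. Then $\|t\|_p=\|z\|_{\ell^p}$, while $c\circ t$ has rank one and norm $\|(b_kz_k)\|_{\ell^2}$. The supremum of the quotient over $z$ is $\|b\|_{\ell^r}$.
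\end{proof}

\begin{lemma}\label{lem:size}
Let $p\le q$, suppose the weight $M$ satisfies $(V_r)$, and let $F\in S_{\rho,\delta}(M)$. Then $\|(F(X_j,Y_k))\|_\pq$ is bounded uniformly over all finite families, separated or not.
\end{lemma}

\begin{proof}
Apply \eqref{eq:repro} in both variables of $F(\Psi_XU,\Psi_YV)$. After a change of variables, $F(X,Y)$ becomes a finite sum of terms
\[
\iint\dd\mu(Z)\,\dd\mu(Z')\;b_X(Z)\,b'_Y(Z')\,G(Z,Z').
\]
Here $|b_X|\le C1_{Q_X}$ and $|b'_Y|\le C1_{Q_Y}$. The function $G$ is a derivative of $F$ divided by the powers of the scales in \eqref{eq:symbol}. It does not depend on $X$ and $Y$, and $|G|\le CM$.

Split $G=G_1+G_2$ according to whether $M_1\ge M_2$ or not, so that $|G_i|\le2CM_i$. By Minkowski's inequality the functions $a_X:=\int\dd\mu(Z)\,b_X(Z)\,G_1(Z,\cdot)$ are bounded in $L^r(\mu)$. The $b'_Y$ are bounded in $L^{r'}(\mu)$. Lemma~\ref{lem:schur}~(1) thus controls the contribution of $G_1$. That of $G_2$ is handled by transposition.
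\end{proof}

For lower bounds we use test symbols. Call $(X_j)$ a \emph{packing} if the small boxes $\Psi_{X_j}(\{|U|<1/8\})$ are pairwise disjoint. They contain the cells $C_{X_j}(1/8)$. So Lemma~\ref{lem:cells}~(2) gives
\begin{align}\label{eq:test}
\|c\|_\pq\le C\,[F]_\pq\qquad\text{whenever }c_{jk}=F(X_j,X_k)
\end{align}
for a finite part of a packing. Fix $\theta\in\Cont^\infty_{\mathrm c}(\{|U|<1/8\})$ with $\theta(0)=1$. Any finite matrix $c$ is the sample of
\begin{align}\label{eq:Fc}
F_c:=\sum_{j,k}c_{jk}\,(\theta\circ\Psi_{X_j}^{-1})\otimes(\theta\circ\Psi_{X_k}^{-1}),
\end{align}
whose terms have disjoint supports.

If a packing is maximal among those with centers in a set $\Omega$, then the boxes $Q_{X_j}$ cover $\Omega$. Indeed, the small box of $Y\in\Omega$ meets that of some $X_j$. Then $(\jb{\eta}/\jb{\xi_j})^{\pm1}\le\frac97$, so $|\Psi_{X_j}^{-1}Y|\le\frac18(1+\frac97)<\frac12$.

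\subsection{General weights}

We call $M$ \emph{slowly varying} if $M(X',Y')$ is uniformly comparable to $M(X,Y)$ for $X'\in Q_X$ and $Y'\in Q_Y$. This is automatic when $\rho=\delta$.

\begin{theorem}[Characterization of weights]\label{thm:weights}
Let $M$ be a slowly varying weight.
\begin{enumerate}[(1)]
\item If $p\le q$ and $M$ satisfies $(V_r)$, then $S_{\rho,\delta}(M)$ is $(p,q)$-bounded.
\item For $p=1$ and for $p=\infty$, the class $S_{\rho,\delta}(M)$ is $(p,p)$-bounded if and only if $M$ satisfies $(V_2)$. For $p\le2\le q$, it is $(p,q)$-bounded if and only if $M$ is bounded.
\item Let $\rho=\delta$ and $1\le p,q\le\infty$, and let $(X_j)$ be a maximal separated family. Then $S_{\rho,\delta}(M)$ is $(p,q)$-bounded if and only if
\begin{align}\label{eq:solid}
\sup\bigl\{\|c\|_\pq\;\big|\;c\text{ finite},\ |c_{jk}|\le M(X_j,X_k)\bigr\}<\infty.
\end{align}
\end{enumerate}
\end{theorem}

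The proof uses the theorem of Varopoulos and Pisier (\cite{Va,Pi95}; see also \cite{DD}). Let $s_{jk}\ge0$, and suppose every infinite matrix with $|c_{jk}|\le s_{jk}$ is a bounded Schur multiplier on $\mathcal B(\ell^2)$. Then $s=a+b$ with $\sup_j\sum_k|a_{jk}|^2<\infty$ and $\sup_k\sum_j|b_{jk}|^2<\infty$.

\begin{proof}
(1) Combine Lemma~\ref{lem:size} with Corollary~\ref{cor:class}.

(2) Sufficiency is (1) with $r=2$ and $r=\infty$, respectively. Conversely, suppose the class is $(p,q)$-bounded for some pair $(p,q)$, and let $(X_j)$ be a packing. By slow variation, the symbols $F_c$ with $|c_{jk}|\le M(X_j,X_k)$ form a bounded set in $S_{\rho,\delta}(M)$. By Corollary~\ref{cor:class} and \eqref{eq:test}, condition \eqref{eq:solid} holds for this packing.

Now take a maximal packing, and let $j(X)$ be the first index with $X\in Q_{X_j}$. Then $M(X,Y)\le CM(X_{j(X)},X_{j(Y)})$, so \eqref{eq:solid} for $1\times1$ matrices shows that $M$ is bounded. If $p=q\in\{1,\infty\}$, the Varopoulos--Pisier theorem applies to $s_{jk}=M(X_j,X_k)$. Put $M_1(X,Y)=C|a_{j(X)j(Y)}|$ and $M_2(X,Y)=C|b_{j(X)j(Y)}|$. Since $\mu(Q_{X_k})\le C$, these functions verify $(V_2)$.

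(3) For $\rho=\delta$ a separated family is a packing, so necessity was shown in (2). Conversely, assume \eqref{eq:solid}, and let $(Y_i)$ be a finite separated family. Choose $j(i)$ with $Y_i\in C_{X_{j(i)}}(R_0)$, where $R_0$ is as in the proof of Theorem~\ref{thm:CV}. By Lemma~\ref{lem:cells}~(1) the family splits into boundedly many parts on which $i\mapsto j(i)$ is injective. Hence every sample of $F\in S_{\rho,\delta}(M)$ consists of boundedly many blocks, each dominated by a submatrix of $C\,(M(X_j,X_k))$. Thus $[F]_\pq<\infty$, and Corollary~\ref{cor:class} applies.
\end{proof}

\subsection{The full Hörmander classes}

For $s\ge0$ put
\[
S^{m_L,m_R;s}_{\rho,\delta}:=S_{\rho,\delta}\bigl(\jb{\xi_L}^{m_L}\jb{\xi_R}^{m_R}\jb{x_L-x_R}^{-s}\bigr).
\]
Let $\mathcal E_s$ be the closed subspace of $S^{0,0;s}_{0,0}$ of symbols supported in $|\xi_L|,|\xi_R|\le1$. It is contained in $S^{m_L,m_R;s}_{\rho,\delta}$ and in $S^m_{\rho,\delta}(\Xi^2)$ for all orders and types.

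\begin{theorem}\label{thm:full}
\begin{enumerate}[(1)]
\item If $q<p$, or if $p\le q$ and $s<d/r$, then $\mathcal E_s$ is not $(p,q)$-bounded.
\item $S^{m_L,m_R}_{\rho,\delta}(\Xi^2)$ is $(p,q)$-bounded if and only if $p\le2\le q$ and $m_L,m_R\le0$.
\item $S^m_{\rho,\delta}(\Xi^2)$ is $(p,q)$-bounded if and only if $p\le2\le q$ and $m\le0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Work with $\rho=\delta=0$, for which $\mathcal E_s$ is invariant, and take the packing $X_j=(j,0)$, $j\in\Z^d$. The symbols $F_c$ with $|c_{jk}|\le\jb{j-k}^{-s}$ form a bounded set in $\mathcal E_s$. If $\mathcal E_s$ were $(p,q)$-bounded, these matrices would have uniformly bounded norms by Corollary~\ref{cor:class} and \eqref{eq:test}. For $q<p$, the $n\times n$ identity matrix has multiplier norm at least $n^{1/q-1/p}$. For $p\le q$, Lemma~\ref{lem:schur}~(2) with the indices $|j|\le\lambda$ and $b_k=\jb{2\lambda}^{-s}$ gives norms at least a constant times $\lambda^{d/r-s}$. Both are unbounded.

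(2) and (3), necessity. Part (1) with $s=0$ forces $p\le2\le q$. Each class contains the class of the same orders and type $(1,0)$, which is invariant for $\delta=0$. By Corollary~\ref{cor:class} its elements must be bounded functions. So the orders are non-positive.

(2) and (3), sufficiency. For (2) use Theorem~\ref{thm:weights}. Applying (2) to $f\otimes1$ and rank one operators, we recover in every dimension the $L^2$-boundedness of $\op^A(f)$ for $f\in S^0_{\rho,\delta}(\Xi)$. By \eqref{eq:tensor} and \eqref{eq:kernel}, $\Op^A(F)$ acts on kernels as the magnetic Weyl operator on $\R^{2d}$ with potential $(A(x_L),-A(x_R))$ and symbol $F(x_L,\xi_L,x_R,-\xi_R)$. Hence it is bounded on $\LL^2$ for $F\in S^0_{\rho,\delta}(\Xi^2)$. The inclusions $\LL^p\subset\LL^2\subset\LL^q$ give (3).
\end{proof}

\subsection{The critical orders}

We call a symbol \emph{periodic} if it is $\Z^d$-periodic in $x_L$ and in $x_R$ separately.

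\begin{theorem}[Critical orders]\label{thm:orders}
Let $2<p\le q\le\infty$ or $1\le p\le q<2$. Define $r$ and $\kappa$ by \eqref{eq:r}, and let $s>d/r$. The following are equivalent:
\begin{enumerate}[(1)]
\item $S^{m_L,m_R;s}_{\rho,\delta}$ is $(p,q)$-bounded.
\item The space of periodic symbols in $S^{m_L,m_R}_{\rho,\delta}(\Xi^2)$ is $(p,q)$-bounded.
\item The orders satisfy \eqref{eq:region}.
\end{enumerate}
\end{theorem}

\begin{proof}
For $m_L,m_R\le0$ consider the condition
\begin{align}\label{eq:integral}
\sup_{\lambda\ge1}\ \lambda^{m_Lr}\int_{\jb{\xi}\le\lambda}\dd\xi\;\jb{\xi}^{m_Rr-d(\rho-\delta)}<\infty.
\end{align}
For large $\lambda$ the integral is comparable to $1$, $\log\lambda$ or $\lambda^{(m_R+\kappa)r}$, according as $m_R+\kappa$ is negative, zero or positive. So \eqref{eq:integral} holds exactly when $m_L+m_R\le-\kappa$ and $(m_L,m_R)\neq(0,-\kappa)$. Thus (3) says that $m_L,m_R\le0$ and that \eqref{eq:integral} holds both as stated and with $L$ and $R$ exchanged.

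(3)$\Rightarrow$(1). Let $M$ be the weight of the class. Let $M_1$ be its restriction to $|\xi_R|\le|\xi_L|$, and $M_2=M-M_1$. Since $sr>d$, the quantity $\|M_1(X_L,\cdot)\|_{L^r(\mu)}^r$ is a constant times the expression in \eqref{eq:integral} with $\lambda=\jb{\xi_L}$. The exchanged condition controls $M_2$. Hence $(V_r)$ holds, and Theorem~\ref{thm:weights}~(1) applies.

(3)$\Rightarrow$(2). A sample of a periodic symbol $F$ does not change if we move the positions of all sampling points into $[0,1]^d$ by lattice vectors. It is then also a sample of $\chi(x_L)\chi(x_R)F\in S^{m_L,m_R;s}_{\rho,\delta}$, where $\chi\in\Cont_{\mathrm c}^\infty$ equals $1$ on $[0,1]^d$. Lemma~\ref{lem:size} does not require separation, so $[F]_\pq<\infty$. The periodic symbols form an invariant space, and Corollary~\ref{cor:class} gives (2).

(1) or (2)$\Rightarrow$(3). Take a maximal packing with centers in $\Omega=[\frac14,\frac34]^d\times\R^d$. Consider the finite matrices with
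\[
|c_{jk}|\le\jb{\xi_j}^{m_L}\jb{\xi_k}^{m_R}.
\]
The symbols $F_c$ are supported in $x_L,x_R\in(0,1)^d$. They form a bounded set in the space in (1), and their periodizations form a bounded set in the space in (2). In either case, Corollary~\ref{cor:class} and \eqref{eq:test} show that all these matrices satisfy $\|c\|_\pq\le C$.

The $1\times1$ matrices give $m_L,m_R\le0$. Now use the finitely many indices with $\jb{\xi_j}\le2\lambda$, and apply Lemma~\ref{lem:schur}~(2) with $b_k=(2\lambda)^{m_L}\jb{\xi_k}^{m_R}$. This yields
\[
\lambda^{m_Lr}\sum_{\jb{\xi_k}\le2\lambda}\jb{\xi_k}^{m_Rr}\le C'.
\]
The corresponding boxes $Q_{X_k}$ cover $\Omega\cap\{\jb{\xi}\le\lambda\}$ and have bounded $\mu$-measure. So the sum dominates a constant times the integral in \eqref{eq:integral}. The exchanged condition follows by transposition.
\end{proof}

For the joint classes with $\delta=0$ there are no excluded corners, but the classical type $(1,0)$ is special.

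\begin{corollary}
Let $p,q$ be as in Theorem~\ref{thm:orders}. The space of periodic symbols in $S^m_{\rho,0}(\Xi^2)$ is $(p,q)$-bounded if and only if $m\le-d(1-\rho)/r$, with one exception: for $\rho=1$ and $p=q\in\{1,\infty\}$ the condition is $m<0$.
\end{corollary}

\begin{proof}
The space is invariant, so Corollary~\ref{cor:class} applies. If $m\le-\kappa$ and $m<0$, use $S^m_{\rho,0}(\Xi^2)\subset S^{m/2,m/2}_{\rho,0}(\Xi^2)$ and Theorem~\ref{thm:orders}.

To see that $m\le-\kappa$ is necessary, keep from the last packing the indices with $\lambda/2\le\jb{\xi_j}\le4\lambda$. Their boxes cover $\Omega\cap\{\lambda\le\jb{\xi}\le2\lambda\}$, so their number is at least a constant times $\lambda^{d(1-\rho)}$. For $|c_{jk}|\le\lambda^m$ the periodized $F_c$ are bounded in $S^m_{\rho,0}(\Xi^2)$, uniformly in $\lambda$. Lemma~\ref{lem:schur}~(2) gives $\lambda^{m+\kappa}\le C$.

Only $\rho=1$, $m=0$ remains. Unless $p=q\in\{1,\infty\}$, choose $p_0\in[p,q]$ with $1<p_0<\infty$. By \cite[Theorem~A]{CGPT}, multiplication of integral kernels by a smooth function $G(\xi,\eta)$ has norm on $\LL^{p_0}$ at most
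\[
C\sum_{|b|\le\lfloor d/2\rfloor+1}\ \sup_{\xi,\eta}\ |\xi-\eta|^{|b|}\bigl(|\partial_\xi^bG|+|\partial_\eta^bG|\bigr).
\]
Every finite sample of $G$ obeys the same bound: compress to normalized indicator functions of small disjoint sets near the sampling points. Now expand $F$ in a Fourier series in $(x_L,x_R)$. Its coefficients $G_{nn'}(\xi_L,\xi_R)$ satisfy the above bound with rapidly decreasing constants, and the exponentials only multiply rows and columns by phases. Hence $[F]_\pq\le[F]_{p_0\to p_0}<\infty$.

If $p=q\in\{1,\infty\}$, sample $F=\xi_{L,1}/\jb{(\xi_L,\xi_R)}$ at $X_j=(0,\lambda^{2j+1}e_1)$ and $Y_k=(0,\lambda^{2k}e_1)$, $1\le j,k\le n$. As $\lambda\to\infty$ the sample tends to the triangular matrix $(1_{k\le j})$. Its multiplier norm grows like $\log n$ \cite{KP}, so $[F]_{p\to p}=\infty$.
\end{proof}

\appendix
\section{Existence of oscillatory integrals}

We treat \eqref{eq:semi} and \eqref{eq:super} together. Let $n=3d$ and $W=M_\Delta M'$ in the first case, and $n=4d$ and $W=MM'$ in the second. At a fixed base point $X$ or $\Xbf$, write $b(y,\eta)$ for the product of the two symbols in the integrand.

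\begin{lemma}\label{lem:osc}
Suppose $\omega$ satisfies $|\partial_y^\beta\omega|\le C_\beta\jb{y}^{k+2|\beta|}$ for some $k\ge0$ and all $\beta$, uniformly in the base point. Then
\[
I=\int_{\R^n}\dd y\int_{\R^n}\dd\eta\;\e^{\ii y\cdot\eta}\,\omega(y)\,b(y,\eta)
\]
extends from Schwartz symbols to $S_{\rho,\delta}(M)\times S_{\rho,\delta}(M')$, and $|I|/W$ is bounded by a product of two seminorms. At each base point, $I$ is continuous along bounded sequences of symbols that converge in $\Cont^\infty$.
\end{lemma}

\begin{proof}
We use the usual rescaling for symbols of type $(\rho,\delta)$, cf.\ \cite{Ku}, after first removing the growth of the magnetic factor. Start with Schwartz symbols. Let $K_2,K_3$ be integers to be chosen below, and take $2K_1>k+4K_3+n$. Integration by parts in $\eta$ replaces $\omega b$ by
\[
a:=\jb{y}^{-2K_1}\omega(y)\,(1-\Delta_\eta)^{K_1}b.
\]
The factor $\jb{y}^{-2K_1}\omega$ and its derivatives up to order $2K_3$ are bounded and integrable. The operator $(1-\Delta_\eta)^{K_1}$ does not change the weights, because $\rho\ge0$.

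Next substitute $y_i=u_i/\sigma_i$ and $\eta_i=\sigma_iv_i$. In \eqref{eq:semi} we take $\sigma_i=\jb{\xi}^\delta$ for all $i$. In \eqref{eq:super} we take $\sigma_1=\sigma_2=\Lambda_L(\Xbf)^\delta$ and $\sigma_3=\sigma_4=\Lambda_R(\Xbf)^\delta$. The phase and the measure are unchanged.

Each symbol is now evaluated at its base point plus a shift. Measured by $|\cdot|_\Xbf$, or its analog on $\Xi$, the position part of this shift is $O(|u|)$ and the momentum part is $O(|v|)$. So the product of the two shifted weights is at most $CW\jb{u}^{n_0}\jb{v}^{n_0}$, where $n_0$ depends only on $M$ and $M'$. By \eqref{eq:elem}, a scale $\Lambda$ at the base point and its shifted value $\Lambda'$ satisfy
\[
\Lambda'/\Lambda\le C\jb{v},\qquad\Lambda/\Lambda'\le C\jb{v}^\nu.
\]
A $u$-derivative of a symbol therefore costs a factor $C(\Lambda'/\Lambda)^\delta\le C'\jb{v}^\delta$. A $v$-derivative costs $C\Lambda^\delta\Lambda'^{-\rho}\le C(\Lambda/\Lambda')^\delta\le C'\jb{v}^\nu$, where we used $\delta\le\rho$. As $\sigma_i\ge1$, the derivatives of $\jb{y}^{-2K_1}\omega$ stay bounded. Hence, for $|\beta|\le2K_3$ and all $\gamma$,
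\[
|\partial_u^\beta\partial_v^\gamma a|\le C\,W\,\jb{u}^{n_0}\jb{v}^{n_0+\delta|\beta|+\nu|\gamma|},
\]
where $C$ is a product of seminorms of the two symbols. Two more integrations by parts give
\begin{align}\label{eq:regular}
I=\iint\dd u\,\dd v\;\e^{\ii u\cdot v}\,\jb{v}^{-2K_3}(1-\Delta_u)^{K_3}\Bigl(\jb{u}^{-2K_2}(1-\Delta_v)^{K_2}a\Bigr).
\end{align}
This integrand is bounded by
\[
C\,W\,\jb{u}^{n_0-2K_2}\,\jb{v}^{n_0+2\nu K_2-2(1-\delta)K_3}.
\]
Choose first $2K_2>n_0+n$, and then $2(1-\delta)K_3>n_0+2\nu K_2+n$, which is possible because $\delta<1$. Neither choice depends on $K_1$, and the bound is now integrable.

The bound uses only the symbol estimates. So \eqref{eq:regular} defines the desired extension, and its continuity follows from dominated convergence. Every symbol is a bounded $\Cont^\infty$-limit of compactly supported ones, so the extension does not depend on the choices made.
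\end{proof}

\end{document}
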